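\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal implementable coupling]{An implementable coupling of L\'evy process and Brownian motion that is optimal up to a constant}
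\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that turns $k$ increments of a L\'evy process, together with a normal variable coupled to its end-point, into an exact Brownian motion. It takes $\Oh(k\log^3k)$ operations and does not use the law of the increments. For every L\'evy process with jumps, zero mean and unit variance, and every $p\ge1$, the maximal distance between the paths is within a factor $C_p$ of the smallest possible in $L^p$, once the grid is fine enough. We also identify this smallest distance, up to constants, in terms of the L\'evy measure. As an application, multilevel Monte Carlo for Lipschitz path functionals attains accuracy $\delta$ at cost $\delta^{-2}$ up to logarithms, whatever the Blumenthal--Getoor index.
\end{abstract}
\maketitle

\section{Introduction}
Consider a real L\'evy process $X$ with L\'evy measure $\Pi$, normalized so that $X(1)$ has mean $0$ and variance $1$. Write $|f|_\infty=\sup_{t\in[0,1]}|f(t)|$. Given the values of $X$ on a grid, we wish to compute a standard Brownian motion $W$ that makes $\e|X-W|_\infty^p$ small. The benchmark is the Wasserstein distance
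\[
\mcW_p(X,B)=\inf\big(\e|X-B|_\infty^p\big)^{1/p},
\]
where the infimum runs over all couplings of $X$ with a standard Brownian motion $B$, computable or not.

This problem was posed by Fomichov, Gonz\'alez C\'azares and Ivanovs~\cite{FGI}. Their algorithm reorders Brownian increments, and their main result \cite[Cor.~3.3]{FGI} is
\begin{equation}\label{eq:old}
\e|X-W|^2_\infty=\Oh\big(\sqrt{\mu_4|\log\mu_4|}\big)\quad\text{as }\mu_4\to0,\qquad\text{where }\mu_q=\int|x|^q\,\Pi(\D x).
\end{equation}
We construct a different coupling from the same data and show that
\begin{equation}\label{eq:new}
\big(\e|X-W|^p_\infty\big)^{1/p}\asymp\mcW_p(X,B)\asymp\rho_p(X)
\end{equation}
for all sufficiently fine grids. Here $\rho_p$ is the explicit quantity defined in \S\ref{sec:scale}, and the constants depend on $p$ alone. Thus the coupling is of optimal order for each individual process. It removes the logarithm from~\eqref{eq:old}, needs no fourth moment, and in typical cases gains a full power. For example, if the jumps are bounded by a small $\ve$, then \eqref{eq:old} gives $\ve\sqrt{|\log\ve|}$, whereas our mean squared error is $\Oh(\ve^2\log^2\ve)$.

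\subsection{Applications}
\subsubsection*{Model risk}
In distributionally robust modelling one needs the radius of a Wasserstein ball around a Brownian model that contains a given jump model~\cite{BM}. By~\eqref{eq:new}, a radius estimated from our coupled paths is conservative by at most a universal factor, and its order can be read off from $\Pi$.

\subsubsection*{Multilevel Monte Carlo}
When small jumps are replaced by a Brownian motion~\cite{AR}, a multilevel estimator~\cite{Giles} must couple a band of jumps with its Gaussian substitute. For Lipschitz functionals of discretized paths, the bound in \cite[\S5.3]{FGI} on the cost of accuracy $\delta$ is $\delta^{-((5-4/\beta)\vee2)-o(1)}$, where $\beta$ is the Blumenthal--Getoor index. The exponent tends to $3$ as $\beta\to2$. In \S\ref{sec:mlmc} we obtain $\Oh(\delta^{-2}|\log\delta|^7)$ for every square-integrable L\'evy process, including the cost of coupling the end-points.

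\subsection{The construction}
A Brownian path is determined by its end-point and by one independent normal coefficient for each dyadic interval. To produce the coefficient of an interval, we discard the increments of $X$ that are large for its length, and match those in its left half at random with those in its right half. The differences within pairs have independent symmetric signs. Hence the randomized $p$-value of Fisher's sign-flip test~\cite{Fisher}, applied to their sum, is exactly uniform, and its normal score is our coefficient. The random matching makes the coefficients independent. After rounding, each $p$-value is found by a few fast Fourier transforms. The precise definition is in \S\ref{sec:methods}. The grid size is the only parameter, and refining the grid does not spoil the error bound.

\subsection{Literature and related methods}
The dyadic quantile scheme is due to Koml\'os, Major and Tusn\'ady~\cite{KMT}. Sakhanenko~\cite{Sak84,Sak85} made the dependence on the distribution explicit under exponential and power moments; see the survey~\cite{Zaitsev}. Dereich~\cite{Dereich} derived a version for L\'evy processes with small jumps. In particular, the \emph{existence} of couplings with the rates in Corollary~\ref{cor:moments} is known, and the bound $\mcW_p\le C\rho_p$ could also be approached by truncation and Sakhanenko's exponential inequality. These couplings rest on conditional laws of sums, which is the obstacle to implementation pointed out in~\cite{FGI}. Our contribution is a fast, exact and distribution-free construction with the same accuracy, and a lower bound matching it for every process. We do not use the above theorems in the proofs.

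The closest construction known to us is that of Ye and Austern~\cite{YA}, which follows work of Chatterjee~\cite{Chatterjee} and Bhattacharjee and Goldstein~\cite{BG}. They apply dyadic quantile transforms conditionally on the unordered increments, and obtain computable error thresholds of order $\log^2n$ for $n$ bounded summands. We also condition on unordered increments. The pairing makes the transforms cheap, and the scale-dependent truncation lets us reach the optimal order for unbounded summands. A recursive form of reordering was explored numerically in~\cite{FGI}.

Our lower bound is a non-asymptotic form of the argument of B\'artfai~\cite{Bartfai} and Erd\H{o}s and R\'enyi~\cite{ER}, which shows that the logarithm in~\cite{KMT} is necessary. For distances between marginals see \cite{Rio,Bobkov,MR}, and for pathwise bounds in small-time stable domains of attraction see~\cite{GKM}.

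\section{Definitions and fundamental properties}
Fix $p\ge1$. Except in \S\ref{sec:mlmc} we assume
\begin{equation}\label{eq:ass}
\e X(1)=0,\qquad\e X^2(1)=1,\qquad\e|X(1)|^p<\infty.
\end{equation}
We write $\|\cdot\|_p$ for the $L^p$-norm. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $p$, which may change from line to line. The standard normal distribution function is $\Phi$, and $\ov\Phi=1-\Phi$. The \emph{normal score} of a random variable $\eta$ with distribution function $F$ is
\[
\Phi^{-1}\big(F(\eta-)+U[F(\eta)-F(\eta-)]\big),
\]
where $U$ is an independent standard uniform. It is standard normal and comonotonic with $\eta$, so its $L^p$-distance from $\eta$ equals $\mcW_p(\eta,B(1))$.

We often use the following consequence of the union bound. If $L\ge1$ and $\eta_1,\eta_2,\ldots$ are at most $e^{CL}$ non-negative variables, then
\begin{equation}\label{eq:max}
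\e e^{\eta_i}\le e^{CL}\text{ for all }i\quad\Longrightarrow\quad\big\|\max_i\eta_i\big\|_{2p}\le C'L.
\end{equation}

\subsection{The scale of the distance}\label{sec:scale}
Let $\ell(r)=1+\log^+(1/r)$. Call $r>0$ \emph{admissible} if
\begin{gather}
\int_{|x|>r}|x|^p\,\Pi(\D x)\le r^p,\label{eq:A1}\\
\int x^2\exp\Big(\ell(r)\min\Big\{\frac{|x|}r,1\Big\}\Big)\,\Pi(\D x)\le3,\label{eq:A2}
\end{gather}
and define
\[
\rho_p=\rho_p(X)=\inf\{r>0:\ r\text{ is admissible}\}.
\]
Both conditions persist when $r$ increases, and \eqref{eq:A2} holds for all $r\ge1$. Thus $\rho_p<\infty$, and $\rho_p=0$ only if $\Pi=0$. The first condition measures the largest jump. The second measures the effect of many jumps falling in a short time.

\subsection{Two coupling methods}\label{sec:methods}
Let $k=2^J$ with $J\ge1$, and put $\xi_i=X(i/k)-X((i-1)/k)$. Let $\mcD_j$ be the family of dyadic subintervals $[a,b)$ of $[0,1)$ of length $h_j=2^{-j}$. We write $i\in I$ if $(i-1)/k\in I$. Set
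\[
\tau_j=\sqrt{h_j/(j+1)},\qquad\xi_{i,j}=\xi_i\ind{|\xi_i|\le\tau_j}.
\]
The end-point of our Brownian motion is any standard normal variable $G$ such that $\xi_1,\ldots,\xi_k$ are exchangeable given $G$. The main example is the normal score of $X(1)$; see \S\ref{sec:mlmc} and Appendix~\ref{app:end} for others. All matchings, uniforms and bridges below are independent of each other and of $(X,G)$.

For $j<J$ and $I\in\mcD_j$, let $m=kh_j/2$ and proceed as follows.
\begin{enumerate}
\item Draw a uniform bijection $\pi_I$ from the indices in the left half of $I$ to those in the right half. For $i$ in the left half put $d_i=\xi_{i,j}-\xi_{\pi_I(i),j}$, and let
\[
T_I=\sum_id_i,\qquad V_I=\sum_id_i^2.
\]
\item Put $a_i=\lceil m|d_i|/\sqrt{V_I}\rceil$, with $a_i=0$ if $V_I=0$, and let $S_I=\sum_i\sgn(d_i)a_i$.
\item Regard the $a_i$ as fixed, and let $F$ be the distribution function of $S'=\sum_is_ia_i$ for independent uniform signs $s_i$. With a standard uniform $U_I$, set
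\[
\wh Z_I=\Phi^{-1}\big(F(S_I-)+U_I[F(S_I)-F(S_I-)]\big).
\]
\item Let $P=P_j$ be a prime in $(2mJ,4mJ)$. Define $Z_I$ by the same formula and the same $U_I$, after replacing $S_I$ and $S'$ by their residues modulo $P$ in $(-P/2,P/2)$.
\end{enumerate}
With the tent functions $\Lambda_I(t)=\operatorname{dist}(t,\R\setminus I)/h_j$, our coupling is
\begin{equation}\label{eq:W}
W(t)=tG+\sum_{j<J}\sum_{I\in\mcD_j}\sqrt{h_j}\,Z_I\Lambda_I(t)+b(t),
\end{equation}
where $b$ consists of independent Brownian bridges on the $k$ grid cells. The auxiliary process $\wh W$ is defined with $\wh Z_I$ in place of $Z_I$ and the same $b$. It is easier to analyse, while $W$ is faster to compute.

Let $D_I$ be the multiset of the differences $d_i$ formed in $I$, so that $Z_I$ and $\wh Z_I$ are functions of $(D_I,U_I)$. Let $\mcF_j$ be generated by $G$, the multiset $\{\xi_1,\ldots,\xi_k\}$, and the pairs $(D_I,U_I)$ of all levels below $j$.

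\begin{lemma}\label{lem:BM}
Given $\mcF_j$ and the matchings and moduli $|d_i|$ of level $j$, the signs of the non-zero differences of level $j$ are independent and uniform. The processes $W$ and $\wh W$ are standard Brownian motions.
\end{lemma}
\begin{proof}
Let $\sigma$ be a permutation of the indices that preserves every interval of $\mcD_j$. It preserves both halves of each interval $I$ of a lower level. Replacing $\xi$ by $\xi\circ\sigma$ therefore has the same effect on $D_I$ as replacing $\pi_I$ by $\sigma\pi_I\sigma^{-1}$, which is again uniform. Since $\xi$ is exchangeable given $G$, it follows that $\xi$ and $\xi\circ\sigma$ have the same law given $\mcF_j$.

The matchings of level $j$ are independent of $\xi$ and $\mcF_j$. Once they are fixed, we may take for $\sigma$ the swap of any collection of matched pairs. This reverses the corresponding signs and keeps all moduli, which proves the first claim.

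Hence, given $\mcF_j$, the $Z_I$ with $I\in\mcD_j$ are independent standard normals. They are $\mcF_{j+1}$-measurable, so all the $Z_I$ and $G$ are independent. Thus \eqref{eq:W} is L\'evy's construction of Brownian motion. The same argument applies to $\wh W$.
\end{proof}

\subsection{Cost and proximity of the two methods}
We use the real number model. Arithmetic, comparisons, rounding, elementary functions, $\Phi^{-1}$ and drawing a uniform variable have unit cost.

\begin{lemma}\label{lem:cost}
The grid values of $W$ can be computed from $\xi_1,\ldots,\xi_k$ and $G$ in $\Oh(k\log^3k)$ operations. Moreover, $\||W-\wh W|_\infty\|_p\le C/k$.
\end{lemma}
\begin{proof}
The law of $S'$ modulo $P$ has discrete Fourier transform $\varphi(n)=\prod_i\cos(2\pi na_i/P)$, and no factor vanishes because $P$ is odd. We use Rader's reindexing~\cite{Rader}. Let $g$ generate the multiplicative group modulo $P$, let $n_v=\#\{i:a_i\equiv g^v\}$, and let $c_v$ be a complex logarithm of $\cos(2\pi g^v/P)$. Then
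\[
\varphi(0)=1,\qquad\varphi(g^u)=\exp\sum_vn_vc_{u+v},
\]
with indices modulo $P-1$. This is a cyclic correlation. Fourier transforms of any length $n$ cost $\Oh(n\log n)$~\cite{Bluestein}, so $\varphi$ and its inverse transform cost $\Oh(P\log P)=\Oh(mJ^2)$. Each of the $J$ levels thus costs $\Oh(kJ^2)$. Finding $P_j$ and $g$ by search costs $\Oh(P_j\log^2P_j)$ once per level, which also sums to $\Oh(kJ^3)$.

Since $\sum a_i^2\le4m^2$, Hoeffding's inequality gives $\p(|S'|>P/2)\le\epsilon:=2e^{-J^2/8}$. Hence $|\Phi(Z_I)-\Phi(\wh Z_I)|\le\epsilon$ whenever $|S_I|<P/2$. Suppose $\epsilon\le1/4$. On $[\sqrt\epsilon/2,1-\sqrt\epsilon/2]$ the derivative of $\Phi^{-1}$ is at most $C/\sqrt\epsilon$. So $|Z_I-\wh Z_I|\le C\sqrt\epsilon$ outside an event of probability at most $3\sqrt\epsilon$. By the Cauchy--Schwarz inequality,
\[
\|Z_I-\wh Z_I\|_p\le C\epsilon^{1/(4p)}\le Ck^{-2},
\]
which is also trivially true when $\epsilon>1/4$. It remains to sum over the $k-1$ intervals.
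\end{proof}

\subsection{The error of one coefficient}
We need an inequality of Tusn\'ady type for arbitrary weights. It must involve only their third moments and hold on the whole range. The proof is Cram\'er's tilting argument; the role of third moments is the same as for self-normalized sums~\cite{JSW}.

\begin{lemma}\label{lem:tus}
Let $T=\sum s_iw_i$ be a finite sum with independent uniform signs, where $\sum w_i^2=1$. Let $\gamma=\sum|w_i|^3$ and let $Z$ be the normal score of $T$. Then, with an absolute constant $C$, almost surely
\[
|T|\le C(1+|Z|),\qquad|T-Z|\le C\gamma(1+Z^2).
\]
\end{lemma}
\begin{proof}
By symmetry, $T$ and $Z$ never have strictly opposite signs, and it suffices to consider an outcome with $T=t\ge0$ and $Z=z\ge0$. Then
\begin{equation}\label{eq:sandwich}
\p(T>t)\le\ov\Phi(z)\le\p(T\ge t).
\end{equation}
Hoeffding's inequality gives $ce^{-z^2}\le\ov\Phi(z)\le e^{-t^2/2}$, which proves the first bound. It also proves the second if $\gamma(1+t)\ge c_0$, for any fixed $c_0>0$. So assume $\gamma(1+t)<c_0$ with $c_0$ small.

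The function $\kappa(u)=\sum\log\cosh(uw_i)$ satisfies $\kappa(0)=\kappa'(0)=0$, $\kappa''(0)=1$ and $|\kappa'''|\le\gamma$. By Taylor's formula there is $u\in[0,2t]$ with $\kappa'(u)=t$, and with $v=\kappa''(u)$ we have
\[
|u-t|\le2\gamma t^2,\qquad|v-1|\le2\gamma t,\qquad\kappa(u)-ut=-t^2/2+\Oh(\gamma t^3).
\]
Under the law with density $e^{uT-\kappa(u)}$ the summands are independent, and $T$ has mean $t$ and variance $v$. The third absolute central moments sum to at most $8\gamma$. By the Berry--Esseen theorem, $T-t$ is then within $\Oh(\gamma)$ of $\mathcal N(0,v)$ in Kolmogorov distance. The functions $e^{-uy}\ind{y>0}$ and $e^{-uy}\ind{y\ge0}$ have total variation at most $2$. Therefore both probabilities in~\eqref{eq:sandwich} have the form
\[
e^{\kappa(u)-ut}\big(\Psi(u\sqrt v)+\Oh(\gamma)\big),\qquad\Psi(y)=e^{y^2/2}\,\ov\Phi(y).
\]
For $y\ge0$ we have $\Psi(y)\ge c/(1+y)$ and $|(\log\Psi)'(y)|\le1$. Also $|u\sqrt v-t|\le C\gamma t^2$. As $c_0$ is small, we obtain
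\[
|\log\ov\Phi(z)-\log\ov\Phi(t)|\le C\gamma(1+t)^3.
\]
The left side is at least $c(1+t)|z-t|$, since $-(\log\ov\Phi)'(y)\ge c(1+y)$ for $y\ge0$. Thus $|z-t|\le C\gamma(1+t)^2\le C\gamma(1+z^2)$.
\end{proof}

\begin{lemma}\label{lem:node}
For $I\in\mcD_j$, $j<J$, there is an $\mcF_{j+1}$-measurable $\zeta_I\ge1$ such that $\e[e^{c\zeta_I^2}\mid\mcF_j]\le2$ and
\begin{equation}\label{eq:node}
|T_I-\sqrt{h_j}\,\wh Z_I|\le C\zeta_I^2\,\frac{\sum_{i\in I}|\xi_{i,j}|^3}{h_j}+C\zeta_I\,\frac{|V_I-h_j|}{\sqrt{h_j}}.
\end{equation}
\end{lemma}
\begin{proof}
We drop the subscripts $I$ and $j$. If $V=0$, take $\zeta=1+|\wh Z|$. Otherwise let $w_i=|d_i|/\sqrt V$ and $\gamma=\sum w_i^3$, and note that $\gamma\ge m^{-1/2}$. Since $0\le a_i/m-w_i\le1/m$, the Euclidean norm $v$ of $(a_i/m)$ lies in $[1,1+m^{-1/2}]$, and $\sum(a_i/m)^3\le8\gamma$. Put
\[
Z'=\sqrt m\sum\sgn(d_i)(a_i/m-w_i),\qquad\zeta=1+|\wh Z|+|Z'|.
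\]
The coefficients of $Z'$ have Euclidean norm at most $1$, so Lemma~\ref{lem:BM} and Hoeffding's inequality give the exponential moment bound.

We have $T/\sqrt V=S/m-Z'/\sqrt m$. Applying Lemma~\ref{lem:tus} to $S/(mv)$ yields
\[
|T|\le C\sqrt V\zeta,\qquad|T-\sqrt V\wh Z|\le C\zeta^2\sum|d_i|^3/V.
\]
If $V\ge h/2$, use the second bound and $|\sqrt V-\sqrt h|\le|V-h|/\sqrt h$. If $V<h/2$, the first bound gives $|T|+\sqrt h|\wh Z|\le C\sqrt h\,\zeta\le2C\zeta|V-h|/\sqrt h$.
\end{proof}

These errors must be added along each branch of the dyadic tree without losing a logarithm. The next result does this, and is proved in Appendix~\ref{app:grid}.

\begin{proposition}\label{prop:grid}
Let $r\in(0,1]$, $L=\ell(r)$ and $\lambda=L/r\le\sqrt k$. Suppose that
\begin{equation}\label{eq:B}
\begin{gathered}
k\,\e\big[\xi_1^2e^{\lambda|\xi_1|};|\xi_1|\le r\big]\le A,\\
k\,\e\big[\xi_1^2;|\xi_1|>r\big]\le Ar,\qquad k\,\e\big[|\xi_1|^p;|\xi_1|>r\big]\le Ar^p.
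\end{gathered}
\end{equation}
Let $N$ be the largest integer with $h_N\ge L/\lambda^2$. Then, with $C$ depending only on $p$ and $A$,
\[
\Big\|\max_{t\in h_N\mathbb Z\cap[0,1]}\big|X(t)-tX(1)-\wh W(t)+tG\big|\Big\|_p\le Cr,\qquad\mcW_p(X(1),B(1))\le Cr.
\]
\end{proposition}

\section{Quality of the coupling}
\subsection{Main results}
We first bound the error of the algorithm, and then show that no coupling does better.

\begin{theorem}\label{thm:upper}
For every $X$ satisfying~\eqref{eq:ass} and every $k=2^J\ge2$,
\[
\big\||X-W|_\infty\big\|_p\le C\Big(\rho_p+\frac{\log k}{\sqrt k}\Big)+\|X(1)-G\|_p.
\]
Moreover, $\mcW_p(X(1),B(1))\le C\rho_p$, so the last term can be dropped when $G$ is the normal score of $X(1)$.
\end{theorem}
\begin{proof}
Let $s=\max\{2\rho_p,\ell(k^{-1/2})k^{-1/2}\}$. Then $s$ is admissible, $s\le2(\rho_p+\log k/\sqrt k)$, and $\lambda_s:=\ell(s)/s\le\sqrt k$. Write $X=Y+Q$, where $Q$ is the martingale of the jumps of modulus greater than $s$.

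The function $\psi(u)=\log\e e^{uY(1)}$ satisfies $\psi(0)=\psi'(0)=0$, and \eqref{eq:A2} gives $\psi''(u)\le4$ for $|u|\le\lambda_s$. By Doob's inequality,
\begin{equation}\label{eq:doob}
\e\exp\Big(u\sup_{t\le h}|Y(t)|\Big)\le8e^{2hu^2},\qquad0\le u\le\lambda_s.
\end{equation}
By~\eqref{eq:A1} we have $\int_{|x|>s}|x|\,\Pi(\D x)\le s$. Rosenthal's inequality for the sum of the absolute jumps then gives
\begin{equation}\label{eq:Q}
\e\sup_{t\le h}|Q(t)|^p\le Chs^p,\qquad h\le1.
\end{equation}
If $s>1/4$, then \eqref{eq:doob} and \eqref{eq:Q} show that $\||X|_\infty\|_p\le Cs$. In that case both $\||X-W|_\infty\|_p$ and $\mcW_p(X(1),B(1))$ are at most $Cs$.

So let $s\le1/4$ and put $r=4s$, $L=\ell(r)$ and $\lambda=L/r\le\lambda_s/4$. We verify~\eqref{eq:B}. Write $\xi_1=\eta+\vartheta$ with $\eta=Y(1/k)$ and $\vartheta=Q(1/k)$. For $u=\pm\lambda_s$,
\[
k\,\e\eta^2e^{u\eta}=\big(\psi''(u)+\psi'(u)^2/k\big)e^{\psi(u)/k}\le20e^2.
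\]
Also $k\,\e\vartheta^2\le3e^{-\ell(s)}=3s/e$ by~\eqref{eq:A2}. Since $|\xi_1|\le2\max\{|\eta|,|\vartheta|\}$,
\[
\xi_1^2e^{\lambda|\xi_1|}\ind{|\xi_1|\le r}\le4\eta^2e^{\lambda_s|\eta|}+4\vartheta^2e/r,
\]
which gives the first condition. For $n\in\{2,p\}$ we have
\[
|\xi_1|^n\ind{|\xi_1|>r}\le2^n|\vartheta|^n+2^n|\eta|^n\ind{|\eta|>2s}
\]
and
\[
k\,\e\big[|\eta|^n;|\eta|>2s\big]\le C\sup_{y\ge2s}y^{n-2}e^{-\lambda_sy}\le Cs^{n-2}e^{-2\ell(s)}\le Cs^n.
\]
Together with~\eqref{eq:Q} and the bound on $\e\vartheta^2$, this gives the other two conditions.

Proposition~\ref{prop:grid} now controls $X-\wh W$ on the grid of mesh $h_N<2L/\lambda^2$. This grid has at most $e^{3L}$ cells. By \eqref{eq:doob} with $u=\lambda$ and by~\eqref{eq:max}, the largest oscillation of $Y$ over a cell has $L^p$-norm at most $CL/\lambda=Cr$. The same holds for $\wh W$, and for $Q$ by~\eqref{eq:Q}. Lemma~\ref{lem:cost} lets us replace $\wh W$ by $W$, which proves the first claim. We have also shown that $\mcW_p(X(1),B(1))\le Cs$ for every $k$, and the second claim follows as $k\to\infty$.
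\end{proof}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that $\mcW_p(X,B)\ge c\rho_p$ for all $p\ge1$ and all $X$ satisfying~\eqref{eq:ass}.
\end{theorem}
\begin{proof}
Take a coupling and $w>0$ with $\||X-B|_\infty\|_p\le w$, and put $a=16w$. We show that $r=Ka$ is admissible for a large absolute constant $K\ge28$.

\emph{Large jumps.} The largest absolute jump of $X$ on $[0,1]$ is at most $2|X-B|_\infty$. The event $E=\{|X-B|_\infty\le a/2\}$ has probability at least $7/8$, and on $E$ no jump exceeds $a$ in modulus. Hence $\exp(-\Pi(|x|>a))\ge7/8$. Considering the event that exactly one jump exceeds $a$, we get $\frac78\int_{|x|>a}|x|^p\,\Pi(\D x)\le(2w)^p$. Thus \eqref{eq:A1} holds for all $r\ge a$, and
\begin{equation}\label{eq:drift}
\int_{|x|>a}|x|\,\Pi(\D x)\le a.
\end{equation}
It remains to check~\eqref{eq:A2}, for which we may assume $r<1$.

We have $|\e e^{\mathrm iX(1)}|=e^{-1/2+\kappa}$, where $\kappa=\int(x^2/2-1+\cos x)\,\Pi(\D x)$ has a non-negative integrand. This modulus is at most $e^{-1/2}+w$, so $\kappa\le2w$. By \eqref{eq:drift} and $1-\cos x\le|x|$ we get $\int_{|x|>a}x^2\,\Pi(\D x)\le4a$. The jumps exceeding $a$ thus contribute at most $4ae/r=4e/K\le1$ to~\eqref{eq:A2}.

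\emph{Small jumps.} Let $Y$ be $X$ minus the martingale of the jumps exceeding $a$. Put $L=\ell(a)\ge2$, $n=\lceil L/a^2\rceil\le2e^{3L}$ and $h=1/n$. The probability that $B$ moves by more than $4a$ from its initial value in one of the $n$ cells of length $h$ is at most $2ne^{-8L}<1/4$. If this does not happen and $E$ occurs, then by~\eqref{eq:drift} the process $Y$ moves by at most $6a$ in each cell. So $\theta=\p(\sup_{t\le h}|Y(t)|>6a)$ satisfies $(1-\theta)^n\ge1/2$, whence
\[
\theta\le h\le a^2\le e^{-L}.
\]
The jumps of $Y$ are bounded by $a$, so the strong Markov property gives
\[
\p\Big(\sup_{t\le h}|Y(t)|>7aj\Big)\le e^{-Lj},\qquad j=1,2,\ldots
\]
With $u=L/(14a)$ it follows that $\e e^{u|Y(h)|}\le\sum_{j\ge0}e^{L(j+1)/2-Lj}\le e^L$. Therefore $\log\e e^{\pm uY(1)}\le nL\le392u^2$. Adding these two inequalities and using $\cosh y-1\ge cy^2e^{|y|/2}$, we find an absolute $C_1\ge1$ with
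\[
\int_{|x|\le a}x^2e^{u|x|/2}\,\Pi(\D x)\le C_1.
\]
Finally, $\ell(r)/r\le(28/K)(u/2)$, and the measure $x^2\Pi(\D x)$ has mass at most $1$. By H\"older's inequality, the jumps bounded by $a$ contribute at most $C_1^{28/K}$ to~\eqref{eq:A2}. This is at most $2$ when $K$ is large.
\end{proof}

Combining the two theorems gives our main result.

\begin{corollary}\label{cor:main}
Let $X$ satisfy~\eqref{eq:ass} with $\Pi\ne0$, and let $G$ be the normal score of $X(1)$. For every $k=2^J\ge2$ with $k\ge(\ell(\rho_p)/\rho_p)^2$,
\[
c\rho_p\le\mcW_p(X,B)\le\big\||X-W|_\infty\big\|_p\le C\rho_p,
\]
where $c$ and $C$ depend only on $p$.
\end{corollary}

\begin{remark}
We do not know the best order of the grid term in Theorem~\ref{thm:upper}, but it can be improved by at most a factor $\sqrt{\log k}$. Indeed, let $X$ be a Brownian motion. Its $k$ midpoint displacements are independent of the output of any method that sees only the grid values, which forces an error of order $\sqrt{\log k/k}$. The cost in Lemma~\ref{lem:cost} assumes exact arithmetic, and we have not studied floating-point effects.
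\end{remark}

\subsection{Bounds in terms of moments}
\begin{corollary}\label{cor:moments}
If $q>2$ and $q\ge p$, then $\rho_p\le C_q\mu_q^{1/q}$. If all jumps are bounded by $\ve$, then $\rho_p\le\ve\ell(\ve)$. In particular, with comonotonic end-points,
\begin{align*}
\e|X-W|_\infty^2&\le C\sqrt{\mu_4}&&\text{if }0<\mu_4\le1\text{ and }k\ge\ell(\mu_4)^2/\sqrt{\mu_4},\\
\e|X-W|_\infty^2&\le C\ve^2\ell(\ve)^2&&\text{if the jumps are bounded by }\ve\le1\text{ and }k\ge\ve^{-2}.
\end{align*}
\end{corollary}
\begin{proof}
Let $r=K\mu_q^{1/q}$ with $K\ge1$. The left side of~\eqref{eq:A1} is at most $r^{p-q}\mu_q\le r^p$. For~\eqref{eq:A2} we may assume $r<1$. The region $|x|\le r\log2/\ell(r)$ contributes at most $2$, and its complement contributes at most
\[
\frac er\Big(\frac{\ell(r)}{r\log2}\Big)^{q-2}\mu_q\le C_qK^{-q}r\ell(r)^{q-2}\le C_q'K^{-q}.
\]
This is at most $1$ for large $K$. For bounded jumps take $r=\ve\ell(\ve)$. Then the integral in \eqref{eq:A1} vanishes and the exponent in~\eqref{eq:A2} is at most $1$. The last two bounds follow from Theorem~\ref{thm:upper}.
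\end{proof}

\section{Limiting regimes}
We now compute the exact order in the three regimes of \cite[\S4]{FGI}. We take $p=2$ and comonotonic end-points. The constants may depend on the underlying process, whose L\'evy measure $\Pi$ is assumed to be non-zero.

\subsection{Zooming out}
Let $X_n(t)=X(nt)/\sqrt n$. If $\mu_q<\infty$ for some $q>2$, Corollary~\ref{cor:moments} gives a mean squared error $\Oh(n^{2/q-1})$ for $k\ge n$. If $X(1)$ has an exponential moment, that is, $\e e^{c|X(1)|}<\infty$ for some $c>0$, then for $k\ge n$
\[
\e|X_n-W_n|_\infty^2\asymp\mcW_2^2(X_n,B)\asymp\frac{\log^2n}{n}.
\]
The bound in~\cite{FGI} is $\Oh(\sqrt{\log n/n})$ in both cases, and requires $q\ge4$.

To prove the display, take $r=K\log n/\sqrt n$. For large $n$, the integral in~\eqref{eq:A2} is at most $\int y^2e^{|y|/K}\Pi(\D y)$, and \eqref{eq:A1} reads $n\int_{|y|>K\log n}y^2\,\Pi(\D y)\le K^2\log^2n$. Both conditions hold if $K$ is large. On the other hand, by Fatou's lemma the lower limit of the integral in~\eqref{eq:A2} is at least $\int y^2e^{|y|/(2K)}\Pi(\D y)$. This exceeds $3$ if $K$ is small.

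\subsection{Perturbed Brownian motion}
Let $X_\ve=\sqrt{1-\ve^2}B+\ve Y$, where $Y$ is an independent L\'evy process with zero mean and unit variance. Then $r=\ve$ is admissible, while \eqref{eq:A1} fails for $r=K\ve$ with $K$ small. Hence
\[
\e|X_\ve-W_\ve|_\infty^2\asymp\mcW_2^2(X_\ve,B)\asymp\ve^2\qquad\text{for }k\ge\ve^{-2}\ell(\ve)^2.
\]
In~\cite{FGI} this order is reached only for an unspecified large $k$. Here $\mu_4\asymp\ve^4$ if $Y$ has a fourth moment, so the bound $C\sqrt{\mu_4}$ cannot be improved in terms of $\mu_4$.

\subsection{Small-jump Gaussian approximation}
Let $M_\ve$ be the martingale of the jumps in $[-\ve,\ve]$, and let $\sigma_\ve^2>0$ be its variance at time $1$. With no further assumption, Corollary~\ref{cor:moments} gives
\begin{equation}\label{eq:small}
\big\||M_\ve-\sigma_\ve W_\ve|_\infty\big\|_2\le C\ve\,\ell(\ve/\sigma_\ve)\qquad\text{for }k\ge\sigma_\ve^2/\ve^2.
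\end{equation}
Suppose that $\Pi(|x|>\ve)$ is regularly varying at $0$ with index $-\beta\in(-2,0)$. Then
\[
\e|M_\ve-\sigma_\ve W_\ve|_\infty^2\asymp\mcW_2^2(M_\ve,\sigma_\ve B)\asymp\ve^2\log^2\ve,
\]
compared with the bound $\ve^{2-\beta/2-o(1)}$ in~\cite{FGI}. Indeed, $\delta=\ve/\sigma_\ve$ is regularly varying with index $\beta/2$, and the jumps with $\ve/2<|x|\le\ve$ carry a fraction of the variance tending to $1-2^{\beta-2}$. For the process $M_\ve/\sigma_\ve$ and $r=K\delta\ell(\delta)$, the exponent in~\eqref{eq:A2} on these jumps is at least $(1+o(1))/(2K)$. So $r$ is not admissible if $K$ is small.

\section{Application to the multilevel Monte Carlo method}\label{sec:mlmc}
In this section $X$ is any square-integrable L\'evy process, and constants may depend on it. Let $g$ be a measurable path functional that is $1$-Lipschitz for $|\cdot|_\infty$. We assume that evaluating $g$ on a step function costs a constant times its number of steps. We also assume that, at unit cost, we can sample from $\Pi$ restricted to an interval away from $0$, and integrate $1$, $x$ and $x^2$ against $\Pi$ over an interval whenever the integral converges.

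\begin{theorem}\label{thm:mlmc}
For every $\delta\in(0,1/2)$ there is an estimator of $\e g(X)$ with mean squared error at most $\delta^2$ and expected cost $\Oh(\delta^{-2}|\log\delta|^7)$.
\end{theorem}

We follow the multilevel scheme of \cite[\S5]{FGI}, changing the coupling and the treatment of end-points. The proof occupies the next three subsections.

\subsection{Coupling and level variance}
For $n\ge1$, let $X_n$ be obtained from $X$ by replacing $M_{2^{-n}}$ with a Brownian motion of the same variance. It is the sum of its $\Oh(4^n)$ expected jumps and a Brownian motion with bounded variance and drift $\Oh(2^n)$. Let $Y_n$ be the step function obtained by freezing this continuous part between the points of the grid of mesh $4^{-n}$. Then $\||X_n-Y_n|_\infty\|_2\le C\sqrt n\,2^{-n}$, and \eqref{eq:small} gives
\begin{equation}\label{eq:bias}
|\e g(X)-\e g(Y_n)|\le Cn2^{-n}.
\end{equation}
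Write $X_{n+1}=R+M$, where $M$ is the martingale of the jumps with $2^{-n-1}<|x|\le2^{-n}$. Let $\sigma^2=\e M^2(1)$, which we may assume to be positive. Construct $W$ from $M/\sigma$ with $k=4^n$, independently of $R$, and realize $X_n$ as $R+\sigma W$. By Theorem~\ref{thm:upper} and Corollary~\ref{cor:moments},
\begin{equation}\label{eq:level}
\|g(Y_{n+1})-g(Y_n)\|_2\le Cn2^{-n}+\|M(1)-\sigma G\|_2.
\end{equation}

\subsection{Near-comonotonic end-points}
Let $S=\sum\lfloor4^n\Delta\rfloor$, summed over the jumps $\Delta$ of $M$ on $[0,1]$, and put $H=4^{-n}(S-\e S)$. The difference $H-M(1)$ is a centred compound Poisson variable with intensity $\Oh(4^n)$ and jumps bounded by $4^{-n}$. So $\|H-M(1)\|_2\le C2^{-n}$. Also $\e e^{|H|}\le C$, because $H$ has bounded jumps and bounded variance.

Let $P=8n4^n$, let $S^\circ$ be the integer in $(\e S-P/2,\e S+P/2]$ congruent to $S$ modulo $P$, and put $H^\circ=4^{-n}(S^\circ-\e S)$. Then $|H-H^\circ|\le2|H|\ind{|H|\ge4n}$, so that $\|H^\circ-M(1)\|_2\le C2^{-n}$. The law of $S$ modulo $P$ has Fourier transform
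\[
v\mapsto\exp\sum_l\nu_l\big(e^{2\pi\mathrm ivl/P}-1\big),
\]
where $\nu_l$ is the intensity of the jumps with $\lfloor4^n\Delta\rfloor=l$. Two fast Fourier transforms therefore give the exact law of $H^\circ$ at cost $\Oh(n^24^n)$.

We take for $G$ the normal score of $H^\circ$. It does not depend on the jump times, so the increments of $M$ are exchangeable given $G$. By optimality of the comonotonic coupling and Theorem~\ref{thm:upper},
\[
\|M(1)-\sigma G\|_2\le2\|H^\circ-M(1)\|_2+\mcW_2(M(1),\sigma B(1))\le Cn2^{-n}.
\]

\subsection{Computational complexity}
By \eqref{eq:level} and Lemma~\ref{lem:cost}, a sample of $g(Y_{n+1})-g(Y_n)$ has variance $\Oh(n^24^{-n})$ and expected cost $\Oh(n^34^n)$. Let $n_*$ be the first level at which the bound in~\eqref{eq:bias} is at most $\delta/2$. Then $n_*=\Oh(|\log\delta|)$ and $4^{n_*}=\Oh(\delta^{-2}n_*^2)$. Use $\lceil K\delta^{-2}\rceil$ independent samples of $g(Y_1)$, and $\lceil K\delta^{-2}n_*^34^{-n}\rceil$ independent samples of the $n$th difference for each $n<n_*$. For a large constant $K$, the sum of the sample means has variance at most $\delta^2/2$. Its expected cost is $\Oh(\delta^{-2}n_*^7)$, which proves Theorem~\ref{thm:mlmc}.\qed

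\appendix
\section{Bounds on the grid}\label{app:grid}
Here we prove Proposition~\ref{prop:grid}. Constants may depend on $A$. Note that $0\le N\le J$, $2^N\le e^{3L}$ and $h_N^{-1/2}\le\lambda/\sqrt L$. For independent variables $f_i$ we use the elementary bound
\begin{equation}\label{eq:bern}
\log\e\exp\sum(f_i-\e f_i)\le\tfrac12\sum\e f_i^2e^{|f_i|}.
\end{equation}
Separate the increments exceeding $r$ by setting
\[
x_i=\xi_i\ind{|\xi_i|\le r},\qquad x_{i,j}=x_i\ind{|x_i|\le\tau_j},\qquad\Xi=\sum_i|\xi_i-x_i|.
\]
By \eqref{eq:B} and Rosenthal's inequality, $\|\Xi\|_p\le Cr$. By \eqref{eq:B} and $\lambda^2\le k$,
\begin{equation}\label{eq:mom}
\e e^{\lambda|x_1|/2}\le C,\qquad k\,\e|x_1|^ne^{\lambda|x_1|/2}\le C\lambda^{2-n}\quad(n=2,3,4).
\end{equation}
If $h_j\le r$ then $j+1\ge L$, and if $h_j>r$ then $r^2\le h_j/L$. In both cases $\min\{\tau_j,r\}\le\sqrt{h_j/L}$. Summing a geometric series for the second bound, we get
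\begin{equation}\label{eq:trunc}
|x_{i,j}|\le\sqrt{h_j/L},\qquad\sum_j\frac{x_{i,j}^2}{\sqrt{h_j}}\le\frac{C|x_i|}{\sqrt L}.
\end{equation}

\subsection*{Step 1: the end-point}
We use Bobkov's theorem \cite[Thm.~1.1]{Bobkov}, proved by Rio~\cite{Rio} for $p\le2$. It states that independent centred variables $y_i$ with total variance $1$ satisfy
\[
\mcW_p\Big(\sum y_i,B(1)\Big)\le C\Big(\sum\e|y_i|^{p+2}\Big)^{1/p}.
\]
The variables $x_i-\e x_i$ are bounded by $2r$, and their total variance $v$ lies in $[1-2Ar,1]$. After rescaling, the theorem shows that their sum is within $Cr$ of $\sqrt vB(1)$ in $\mcW_p$. This sum differs from $X(1)$ by at most $\Xi+\e\Xi$. Hence $\mcW_p(X(1),B(1))\le Cr$.

\subsection*{Step 2: the discarded increments}
We may assume $N\ge1$. Fix $t\in h_N\mathbb Z\cap[0,1)$, and let $I_j\in\mcD_j$ contain $t$. Let $\alpha_j(i)$ be the proportion lying to the left of $t$ of the interval of $\mcD_j$ that contains the index $i$. Then $\alpha_0(i)=t$ and $\alpha_N(i)=\ind{i\le kt}$. The difference $\alpha_{j+1}-\alpha_j$ equals $\Lambda_{I_j}(t)$ on the left half of $I_j$, equals $-\Lambda_{I_j}(t)$ on the right half, and vanishes elsewhere. It follows that
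\begin{equation}\label{eq:split}
X(t)-tX(1)-\wh W(t)+tG=\sum_if_i(\xi_i)+\sum_{j<N}\Lambda_{I_j}(t)\big(T_{I_j}-\sqrt{h_j}\,\wh Z_{I_j}\big),
\end{equation}
where
\[
f_i(x)=x\sum_{j<N:\,\tau_j<|x|}\big(\alpha_{j+1}(i)-\alpha_j(i)\big).
\]
Let $j(x)$ be the first $j$ with $\tau_j<|x|$. If $j(x)\ge N$, then $f_i(x)=0$. Otherwise the sum telescopes and $f_i(x)=x(\alpha_N(i)-\alpha_{j(x)}(i))$. This vanishes for $i\notin I_{j(x)}$, and $h_{j(x)}\le Nx^2$. Therefore, for every $x$,
\[
|f_i(x)|\le|x|,\qquad\sum_if_i(x)=0,\qquad\sum_if_i(x)^2\le kNx^4.
\]
So $\sum f_i(x_i)$ is centred, and \eqref{eq:bern} and \eqref{eq:mom} give $\log\e\exp(\pm\frac\lambda2\sum f_i(x_i))\le CL$. Replacing $x_i$ by $\xi_i$ changes the sum by at most $\Xi$. By~\eqref{eq:max}, the maximum over $t$ of the modulus of the first sum in~\eqref{eq:split} has $L^p$-norm at most $CL/\lambda+Cr\le Cr$.

\subsection*{Step 3: reduction to small increments}
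Put
\[
\Theta=\max_{j<N}\max_{I\in\mcD_j}\frac{\zeta_I^2}{j+1},\qquad\Sigma(t)=\sum_{j<N}\zeta_{I_j}^2.
\]
By Lemma~\ref{lem:node} and a union bound, $\e[\Theta^p\mid\mcF_0]\le C$. Since $\Xi$ is $\mcF_0$-measurable, $\|\Theta\,\Xi\|_p\le Cr$. Successive conditioning gives $\e e^{c\Sigma(t)}\le2^N$, so $\|\max_t\Sigma(t)\|_{2p}\le CL$ by~\eqref{eq:max}.

For $I\in\mcD_j$, define $V_I'$ like $V_I$, with the same matching but with $x_{i,j}$ in place of $\xi_{i,j}$. Set
\[
\Gamma=\max_{j<N}\max_{I\in\mcD_j}\frac1{h_j}\sum_{i\in I}|x_{i,j}|^3,\qquad R_j(t)=\frac{V'_{I_j}-\e V'_{I_j}}{\sqrt{h_j}}.
\]
Let $z_{i,j}=\xi_{i,j}-x_{i,j}=\xi_i\ind{r<|\xi_i|\le\tau_j}$. A non-zero $z_{i,j}$ exceeds every $x_{i',j}$ in modulus, so $|V_I-V_I'|\le4\sum_{i\in I}z_{i,j}^2$. We have $\zeta_I^2/h_j\le\Theta/\tau_j^2$, $\Theta\ge1$ and $\tau_j/\tau_{j+1}\ge\sqrt2$. Hence the total contribution of the $z_{i,j}$ to the bounds~\eqref{eq:node} for $I_0,\ldots,I_{N-1}$ is at most
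\[
C\Theta\sum_i\sum_j\Big(\frac{|z_{i,j}|^3}{\tau_j^2}+\frac{z_{i,j}^2}{\tau_j}\Big)\le C\Theta\,\Xi.
\]
Next, $\e V_I'=kh_j\operatorname{Var}x_{1,j}$. Using $\e\xi_1=0$, \eqref{eq:B} and \eqref{eq:mom}, we get
\[
0\le h_j-\e V_I'\le2h_jk\,\e\big[\xi_1^2;|\xi_1|>\min\{\tau_j,r\}\big]\le Ch_j\big(r+\lambda^{-2}\tau_j^{-2}\big).
\]
This bias contributes at most
\[
C\sqrt\Theta\sum_{j<N}\sqrt{(j+1)h_j}\,\big(r+\lambda^{-2}\tau_j^{-2}\big)\le C\sqrt\Theta\,\big(r+\lambda^{-2}N^{3/2}h_N^{-1/2}\big)\le C\sqrt\Theta\,r.
\]
Write $|R(t)|_2$ for the Euclidean norm of $(R_j(t))_{j<N}$. By the Cauchy--Schwarz inequality, the modulus of the second sum in~\eqref{eq:split} is at most
\[
C\Big(\Theta\,\Xi+\sqrt\Theta\,r+\Sigma(t)\,\Gamma+\sqrt{\Sigma(t)}\,|R(t)|_2\Big).
\]
As $r=L/\lambda$, the proposition will follow from
\begin{equation}\label{eq:goal}
\|\Gamma\|_{2p}\le C/\lambda,\qquad\big\|\max_t|R(t)|_2\big\|_{2p}\le C\sqrt L/\lambda.
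\end{equation}

\subsection*{Step 4: third moments}
By~\eqref{eq:trunc}, the variables $f_i=\lambda L|x_{i,j}|^3/(2h_j)$ satisfy $0\le f_i\le\lambda|x_i|/2$. For $I\in\mcD_j$, \eqref{eq:mom} gives
\[
\log\e\exp\sum_{i\in I}f_i\le\sum_{i\in I}\e f_ie^{f_i}\le CL.
\]
Now \eqref{eq:max} yields the first bound in~\eqref{eq:goal}.

\subsection*{Step 5: fluctuations of the variances}
The unit sphere of $\R^N$ has a subset of at most $5^N$ points $\theta$ over which the maximum of $\sum\theta_jR_j(t)$ is at least $|R(t)|_2/2$. Fix $t$ and a unit vector $\theta$, and condition on all matchings.

Let $y_{i,j}=x_{i,j}-\e x_{i,j}$. Centring does not alter the differences within pairs, so
\[
R_j(t)=\frac1{\sqrt{h_j}}\sum_{i\in I_j}\big(y_{i,j}^2-\e y_{i,j}^2\big)-2\Upsilon_j,\qquad\Upsilon_j=\frac1{\sqrt{h_j}}\sum_{i\in I_j\setminus I_{j+1}}y_{i,j}\,y_{i',j},
\]
where $i'\in I_{j+1}$ is the partner of $i$ in $I_j$. Let $u=c_0\lambda\sqrt L$ with a small constant $c_0$. We show that each of the two parts of $u\sum\theta_jR_j(t)$ has exponential moment at most $e^{CL}$, with the factor $-2$ omitted from the second. The same then holds for $-\theta$. Applying \eqref{eq:max} over all $t$ and $\theta$ gives the bound $CL/u$, which is the second claim in~\eqref{eq:goal}.

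\emph{Squares.} The first part is $\sum_i(f_i-\e f_i)$, with independent terms
\[
f_i=u\sum_{j<N:\,i\in I_j}\theta_jh_j^{-1/2}y_{i,j}^2.
\]
We have $y_{i,j}^2\le2x_{i,j}^2+2/k$. By~\eqref{eq:trunc}, for small $c_0$,
\[
|f_i|\le Cu\big(|x_i|/\sqrt L+k^{-1}h_N^{-1/2}\big)\le\lambda|x_i|/2+1.
\]
Also $f_i^2\le Cu^2\omega_i^2(x_i^4+k^{-2})$, where $\omega_i=\sum_{j<N:\,i\in I_j}|\theta_j|h_j^{-1/2}$. Since the intervals are nested,
\[
\frac1k\sum_i\omega_i^2=\sum_{j,l<N}|\theta_j\theta_l|\,2^{-|j-l|/2}\le C.
\]
By \eqref{eq:bern} and \eqref{eq:mom}, the logarithm of the exponential moment is at most $Cu^2(\lambda^{-2}+k^{-1})\le CL$.

\emph{Products.} Reveal the increments in the order $I_N,I_{N-1},\ldots,I_0$. The increments in $I_{j+1}$ determine $\Upsilon_l$ for $l>j$, and also
\[
H_l=\frac L{h_l}\sum_{i\in I_{l+1}}y_{i,l}^2\qquad\text{for }l\ge j.
\]
Given these increments, $\Upsilon_j$ is a linear form in the independent centred variables $y_{i,j}$, $i\in I_j\setminus I_{j+1}$. By~\eqref{eq:trunc} its coefficients are bounded by $2/\sqrt L$. So for small $c_0$ we can apply \eqref{eq:bern} and \eqref{eq:mom} to get
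\[
\log\e\big[e^{2u\theta_j\Upsilon_j}\bigm|\xi_i,\ i\in I_{j+1}\big]\le\frac{Cu^2\theta_j^2H_j}{kL}\le\theta_j^2H_j.
\]
Hence $\e\exp\sum_j(2u\theta_j\Upsilon_j-\theta_j^2H_j)\le1$. Each $H_j$ is a sum of independent terms in $[0,4]$ with total mean at most $L$, so $\e e^{H_j}\le e^{CL}$. By the Cauchy--Schwarz and Jensen inequalities,
\[
\e\exp\Big(u\sum_j\theta_j\Upsilon_j\Big)\le\Big(\e\exp\sum_j\theta_j^2H_j\Big)^{1/2}\le\Big(\sum_j\theta_j^2\,\e e^{H_j}\Big)^{1/2}\le e^{CL}.
\]
This proves \eqref{eq:goal} and Proposition~\ref{prop:grid}.\qed

\section{End-points from repeated simulations}\label{app:end}
As in \cite[App.~B]{FGI}, the law of $X(1)$ can be replaced by the ability to sample from it. The following variant shows that $k$ samples preserve the bound of Theorem~\ref{thm:upper} for $p=2$.

\begin{lemma}
Let $k\ge4$. Find the rank of $X(1)$ among itself and $k-1$ independent copies, breaking ties at random. Let $G$ be the element of the same rank in an independent sample of $k$ standard normals. Then $G$ is standard normal, the increments of $X$ are exchangeable given $G$, and
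\[
\|X(1)-G\|_2\le\mcW_2(X(1),B(1))+C\sqrt{\log\log k/k}.
\]
\end{lemma}
\begin{proof}
The rank is uniform, and it depends on $X$ only through $X(1)$. This gives the first two claims. We may break the ties by using the normal scores of the $k$ copies. Let $G^*$ be the score of $X(1)$. By exchangeability, $\e|G-G^*|^2$ is the expected squared $\mcW_2$-distance between the empirical measures of two independent standard normal samples of size $k$. For each sample, the expected squared $\mcW_2$-distance to the normal law is at most $C\log\log k/k$ \cite[Cor.~6.14]{BL}. The triangle inequality completes the proof.
\end{proof}

\end{document}
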